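\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\one{{\mathbf 1}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Global Semiperiodic Strichartz Estimates]{A Short Proof of the Global-in-Time Strichartz Estimates on $\R^n\times\T^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Barron's global Strichartz estimates for the Schr\"odinger equation on $\R^n\times\T^d$, in the full range of exponents and for every flat torus. Decoupling is used once, at the critical exponent. The scale-invariant estimates then follow from the explicit formula for the complex-time heat kernel and an interpolation. No Weyl sums, level set estimates, atomic decompositions or Littlewood--Paley square functions are needed.
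\end{abstract}

\maketitle

\section{Introduction}

A solution of the Schr\"odinger equation on $\R^n\times\T^d$ can concentrate in all $n+d$ directions, but over long times it disperses in only $n$ of them. Hani and Pausader \cite{HP} captured both effects on $\R\times\T^2$ by taking an $L^p$ norm on each unit time interval and summing in $\ell^q$. Barron \cite{Ba} extended their estimate to all dimensions and down to the Stein--Tomas exponent. The purpose of this paper is to give a simpler proof of his theorem.

\begin{thm}[{\cite[Theorem 1]{Ba}}]\label{mainThm}
Let $n\geq1$, let $\T^d$ be a rational or irrational flat torus, and let $p^*=\frac{2(n+d+2)}{n+d}$. Suppose that $p^*<p<\infty$ and that $q=q(p):=\frac{4p}{n(p-2)}$ satisfies $q>2$. Then
\begin{equation}\label{eq:main}
\bigg(\sum_{\gamma\in\Z}\|e^{it\Delta}f\|^q_{L^p(\R^n\times\T^d\times[\gamma-1,\gamma+1])}\bigg)^{1/q}\lesssim\|f\|_{H^s(\R^n\times\T^d)}
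\end{equation}
with $s=s(p):=\frac{n+d}{2}-\frac{n+d+2}{p}$. For $p=p^*$ and $q=q(p^*)$, the estimate holds for every $s>0$.
\end{thm}

The proof in \cite{Ba} first obtains the case $p=p^*$ from the decoupling theorem of Bourgain and Demeter \cite{BD}. Most of the work then goes into removing the loss of $\epsilon$ derivatives when $p>p^*$, which is done in two stages. On a unit time interval it uses the level set method, Weyl sum bounds and major arc estimates of Bourgain \cite{B} and Killip and Visan \cite{KV}. To pass to the whole line it uses a two-parameter family of bilinear estimates and the atomic decomposition of Keel and Tao \cite{KT}.

We replace both stages by one elementary argument. Cut the $TT^*$ kernel at frequency $N$ at the time $|t|=1/N$. Before this time the kernel obeys the dispersive estimate of $\R^{n+d}$, which gives the sharp bound. After this time the periodic factor may refocus, but the Euclidean factor has already decayed by a power of $N$. Consequently, even if the periodic factor is estimated trivially, the long-time part is better than scaling by a power of $N$ at an exponent $r>2+\frac4n$. At $p^*$ it loses only $N^\epsilon$, so it gains a power of $N$ at every exponent in between. We use $e^{a\Delta}$, with $a=N^{-2}$, as the frequency cut-off. This makes the kernel explicit, and an integration in $a$ produces the $H^s$ norm directly.

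The only deep input is the Euclidean decoupling theorem, which \cite{Ba} also uses. We quote no estimate on $\T^d$ or on $\R^n\times\T^d$.

Several ideas are taken from earlier work. Our treatment of $p=p^*$ is Barron's, with a shorter version of the periodicity argument of \cite{BD,Ba}. Removing an $\epsilon$ by splitting the $TT^*$ kernel goes back to \cite{B}. The use of Euclidean dispersion and the discrete Hardy--Littlewood--Sobolev inequality at large times comes from \cite{HP}, and the Euclidean behavior of the flow up to time $1/N$ is familiar from Burq, G\'erard and Tzvetkov \cite{BGT}. Convolution estimates like Lemma \ref{convLemma} are standard for Wiener amalgam spaces \cite{CN,KKS}. The closest decompositions of the kernel that we know of are in \cite[Appendix A]{DDFZ}, where Euclidean decay is used for an $\epsilon$-removal lemma on $\R\times\T$, and in \cite[Section 3.2]{DDMYY}. The latter paper also cuts at time $1/N$, and combines Theorem \ref{mainThm} with Weyl bounds to prove long-time estimates with an $\epsilon$ loss.

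There is also work on the harder problem of taking $s=0$ at $p=p^*$. This was done on $\R\times\T$ in \cite{BCP}. A recent preprint of Yang \cite{Y} treats $n\geq d$ and $\R\times\T^2$, and the result is announced in all dimensions in \cite{L}. A lossless endpoint offers another route to Theorem \ref{mainThm}, but a much longer one: in \cite{Y} it rests on a wave packet lifting theorem and on new lossless estimates on the torus. We neither use nor recover these results.

\subsection{Overview of the rest of the paper}
Section 2 states the results that we quote. Section 3 proves Theorem \ref{mainThm} for $p=p^*$, and Section 4 deduces the case $p>p^*$. Section 5 contains two remarks on the role of the hypotheses and of decoupling.

\subsection{Notation and Basic Assumptions}
Let $\T^d=\R^d/\Lambda$, where $\Lambda$ is any lattice of full rank, and put $M=\R^n\times\T^d$ and $D=n+d$. Points of $M$ are written $(x,y)$. Frequencies are written $\zeta=(\xi,m)\in\R^n\times\Lambda^*$, where $\Lambda^*=\{m:m\cdot\Lambda\subset2\pi\Z\}$, and $e^{w\Delta}$ is the multiplier $e^{-w|\zeta|^2}$. Other normalizations of $e^{it\Delta}$ rescale time by a constant, which changes the left side of \eqref{eq:main} by a bounded factor. Implicit constants may depend on $n$, $d$, $\Lambda$ and the exponents.

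With $\sigma(p)=\frac12-\frac1p$ we have
\begin{equation}\label{eq:exponents}
\frac{2}{q(p)}=n\sigma(p),\qquad s(p)=D\sigma(p)-\frac2p,\qquad s(p^*)=0.
\end{equation}
In particular $1/q(p)$ and $s(p)$ are affine functions of $1/p$. Let $I_\gamma=[\gamma,\gamma+1)$ and, with $q=q(p)$, define
\[
\|F\|_{X_p}=\big\|\,\|F\|_{L^p(M\times I_\gamma)}\big\|_{\ell^q_\gamma},\qquad
\|F\|_{X_p'}=\big\|\,\|F\|_{L^{p'}(M\times I_\gamma)}\big\|_{\ell^{q'}_\gamma}.
\]
The left side of \eqref{eq:main} is comparable to $\|e^{it\Delta}f\|_{X_p}$.

\section{Preliminaries}

The first three results below are classical.

\begin{prop}[Euclidean Strichartz estimates; see \cite{KT}]\label{prop:euclid}
If $2<p<\infty$ and $q=q(p)>2$, then
$\|e^{it\Delta_{\R^n}}g\|_{L^q_tL^p_x}\lesssim\|g\|_{L^2(\R^n)}$.
\end{prop}

\begin{prop}[Hardy--Littlewood--Sobolev; see {\cite[Chapter V]{S}}]\label{prop:HLS}
Let $2<r<\infty$. Convolution with $|t|^{-2/r}$ is bounded from $L^{r'}(\R)$ to $L^r(\R)$, and convolution with $(1+|\gamma|)^{-2/r}$ is bounded from $\ell^{r'}(\Z)$ to $\ell^r(\Z)$.
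\end{prop}

\noindent The second assertion follows by applying the first to step functions.

\begin{prop}[Riesz--Thorin for mixed norms \cite{BP}]\label{prop:RT}
Let $2<p_0,p_1<\infty$ with $q(p_0),q(p_1)>2$, and let $\frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1}$ with $0<\theta<1$. A linear operator with norm at most $C_j$ from $X'_{p_j}$ to $X_{p_j}$, for $j=0,1$, has norm at most $C_0^{1-\theta}C_1^\theta$ from $X_p'$ to $X_p$.
\end{prop}

\noindent Here we identify $\R$ with $\Z\times[0,1)$ and use that $1/q(p)$ is affine in $1/p$.

Finally, let $\mathcal Q$ be the family of axis-parallel unit cubes in $\R^D$ with centers in $\frac12\Z^D$. For $Q\in\mathcal Q$, let $P_Q$ be the Fourier multiplier on $\R^{D+1}$ with symbol $(\zeta,\tau)\mapsto\one_Q(\zeta)$. By the boundedness of the Hilbert transform, the $P_Q$ are uniformly bounded on $L^p$ for each $1<p<\infty$.

\begin{thm}[\cite{BD}]\label{thm:BD}
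Let $N\geq1$, and suppose that $G\in L^{p^*}(\R^{D+1})$ has Fourier support in
\begin{equation}\label{eq:nbhd}
\big\{(\zeta,\tau):|\zeta|\leq2N,\ \big|\tau+|\zeta|^2\big|\leq1\big\}.
\end{equation}
Then for every $\epsilon>0$,
\[
\|G\|_{L^{p^*}}\lesssim_\epsilon N^\epsilon\bigg(\sum_{Q\in\mathcal Q}\|P_QG\|_{L^{p^*}}^2\bigg)^{1/2}.
\]
\end{thm}

\noindent This is Theorem 1.1 of \cite{BD} for the paraboloid, with $\delta=(4N)^{-2}$, after the change of variables $(\zeta,\tau)\mapsto(\delta^{1/2}\zeta,-\delta\tau)$.

\section{The Strichartz Estimate at the Critical Exponent}

Throughout this section $p=p^*=\frac{2(D+2)}{D}$ and $q=q(p^*)=\frac{2(D+2)}{n}$, so that $q\geq p>2$. We prove the last assertion of Theorem \ref{mainThm}.

\begin{prop}\label{prop:eps}
For every $\epsilon>0$ we have $\|e^{it\Delta}f\|_{X_{p^*}}\lesssim_\epsilon\|f\|_{H^\epsilon(M)}$.
\end{prop}

\subsection{Main Lemma}
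Fix a Schwartz function $\psi$ on $\R$ with $|\psi|\geq1$ on $[0,1]$ and Fourier support in $[-\frac12,\frac12]$, and put $\psi_\gamma(t)=\psi(t-\gamma)$. For $f\in L^2(M)$ and $Q\in\mathcal Q$ define $\widehat{f_Q}=\one_{2Q}\widehat f$, where $2Q$ is the concentric cube of side $2$. Write $u=e^{it\Delta}f$ and $u_Q=e^{it\Delta}f_Q$.

\begin{lemma}\label{decLemma}
If $N\geq1$ and $\widehat f$ is supported in $\{|\zeta|\leq N\}$, then for all $\gamma\in\Z$,
\[
\|u\|_{L^p(M\times I_\gamma)}\lesssim_\epsilon N^\epsilon\bigg(\sum_{Q\in\mathcal Q}\|\psi_\gamma u_Q\|^2_{L^p(M\times\R)}\bigg)^{1/2}.
\]
\end{lemma}

\begin{proof}
View $u$ and $u_Q$ as functions on $\R^{D+1}$ that are periodic in $y$. Let $\chi\neq0$ be a Schwartz function on $\R^d$ with Fourier support in the unit ball. For $L\geq8N$ put $\chi_L(y)=L^{-d/p}\chi(y/L)$ and $G=\chi_L\psi_\gamma u$. Since $u(t)$ is bounded in $L^2\cap L^\infty(M)$ uniformly in $t$, we have $G\in L^p(\R^{D+1})$.

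The Fourier transform of $u$ is supported where $\tau=-|\zeta|^2$ and $|\zeta|\leq N$. Multiplication by $\chi_L\psi_\gamma$ moves $\tau$ by at most $\frac12$ and $\zeta$ by at most $\frac1{8N}$, and hence moves $|\zeta|^2$ by at most $\frac12$. Thus $G$ has Fourier support in \eqref{eq:nbhd}. Moreover, no frequency outside $2Q$ is moved into $Q$, so $P_QG=P_Q(\chi_L\psi_\gamma u_Q)$. Theorem \ref{thm:BD} and the boundedness of $P_Q$ give
\begin{equation}\label{eq:decL}
\|\chi_L\psi_\gamma u\|_{L^p(\R^{D+1})}\lesssim_\epsilon N^\epsilon\bigg(\sum_Q\|\chi_L\psi_\gamma u_Q\|^2_{L^p(\R^{D+1})}\bigg)^{1/2},
\end{equation}
and only finitely many $u_Q$ are nonzero.

As $L\to\infty$, the Riemann sums $\sum_{\lambda\in\Lambda}|\chi_L(y+\lambda)|^p$ converge, uniformly in $y$, to a constant $c>0$. Therefore
\[
\|\chi_Lv\|^p_{L^p(\R^{D+1})}\to c\,\|v\|^p_{L^p(M\times\R)}\qquad\text{for every }v\in L^p(M\times\R).
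\]
The lemma follows by letting $L\to\infty$ in \eqref{eq:decL}, since $|\psi_\gamma|\geq1$ on $I_\gamma$.
\end{proof}

\subsection{Main Argument}
We now prove Proposition \ref{prop:eps}. Suppose first that $\widehat f$ is supported in $\{|\zeta|\leq N\}$. Each $f_Q$ is a sum of $O(1)$ orthogonal terms $g_m(x)e^{im\cdot y}$. Applying Proposition \ref{prop:euclid} to each $g_m$ gives
\[
\|u_Q\|_{L^q_tL^p(M)}\lesssim\|f_Q\|_{L^2}.
\]
Since $q\geq p$, H\"older's inequality for the finite measure $|\psi_\gamma|^p\,dt$ and the bound $\sum_\gamma|\psi_\gamma|^p\lesssim1$ yield
\[
\sum_\gamma\|\psi_\gamma u_Q\|_{L^p(M\times\R)}^q\lesssim\sum_\gamma\int_\R|\psi_\gamma(t)|^p\,\|u_Q(t)\|_{L^p(M)}^q\,dt\lesssim\|f_Q\|_{L^2}^q.
\]
Now take the $\ell^q_\gamma$ norm in Lemma \ref{decLemma}. By Minkowski's inequality in $\ell^{q/2}$ and the bounded overlap of the cubes $2Q$,
\[
\|u\|_{X_p}\lesssim_\epsilon N^\epsilon\bigg(\sum_Q\|f_Q\|_{L^2}^2\bigg)^{1/2}\lesssim N^\epsilon\|f\|_{L^2}.
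\]
For general $f\in H^\epsilon$, apply this with $\epsilon/2$ in place of $\epsilon$ to the dyadic frequency pieces of $f$, and sum the resulting geometric series. \qed

\section{The $\epsilon$-Removal Argument}

For a bounded, strongly measurable family $S=(S(t))_{t\in\R}$ of operators on $L^2(M)$, write
\[
(S*F)(t)=\int_\R S(t-t')F(t')\,dt',\qquad [S]_p=\sup_{F\neq0}\frac{\|S*F\|_{X_p}}{\|F\|_{X_p'}}.
\]
The supremum is over bounded, compactly supported $F$. These functions are dense in $X_p'$, and for them the vector-valued integrals below converge absolutely in $L^2(M)$.

For $0<a\leq1$ we split the family $S_a(t)=e^{(a+it)\Delta}$ into a short-time part and a long-time part,
\[
A_a(t)=\one_{\{|t|\leq\sqrt a\}}S_a(t),\qquad B_a(t)=\one_{\{|t|>\sqrt a\}}S_a(t).
\]
All implicit constants in this section are independent of $a$.

\subsection{Main Lemmas}

\begin{lemma}\label{dispLemma}
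For $2<p<\infty$ and $t\neq0$,
\begin{align}
\|A_a(t)\|_{L^{p'}\to L^p}&\lesssim(a+|t|)^{-s(p)-2/p},\label{eq:dispA}\\
\|B_a(t)\|_{L^{p'}\to L^p}&\lesssim a^{-d\sigma(p)}|t|^{-2/q(p)}.\label{eq:dispB}
\end{align}
\end{lemma}

\begin{proof}
Let $w=a+it$. The convolution kernel of $e^{w\Delta}$ is
\[
K_w(x,y)=(4\pi w)^{-n/2}e^{-|x|^2/(4w)}\,\Theta_w(y),
\]
where, by Poisson summation,
\[
\Theta_w(y)=\frac1{|\T^d|}\sum_{m\in\Lambda^*}e^{-w|m|^2+im\cdot y}=(4\pi w)^{-d/2}\sum_{\lambda\in\Lambda}e^{-|y-\lambda|^2/(4w)}.
\]
Taking absolute values in the first sum gives $|\Theta_w|\lesssim a^{-d/2}$, so $\|K_w\|_\infty\lesssim a^{-d/2}|t|^{-n/2}$. If $|t|\leq\sqrt a$, then $\operatorname{Re}(1/w)=a/(a^2+t^2)\geq\frac12$. In that case the sum over $\lambda$ is $O(1)$, so $\|K_w\|_\infty\lesssim(a+|t|)^{-D/2}$.

Since $e^{w\Delta}$ is a contraction on $L^2$, its norm from $L^{p'}$ to $L^p$ is at most $\|K_w\|_\infty^{2\sigma(p)}$ by the Riesz--Thorin theorem. Both estimates now follow from \eqref{eq:exponents}.
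\end{proof}

The next lemma turns fixed-time bounds into global ones. Define
\[
h_p(t)=\begin{cases}|t|^{-2/p},&0<|t|\leq1,\\ |t|^{-2/q(p)},&|t|>1.\end{cases}
\]

\begin{lemma}\label{convLemma}
Let $2<p<\infty$ and $q=q(p)>2$. If $\|S(t)\|_{L^{p'}\to L^p}\leq C_0h_p(t)$ for all $t\neq0$, then $[S]_p\lesssim C_0$.
\end{lemma}

\begin{proof}
Put $g_\alpha(t)=\one_{I_\alpha}(t)\|F(t)\|_{L^{p'}(M)}$ for $\alpha\in\Z$. Then
\[
\|(S*F)(t)\|_{L^p(M)}\leq C_0\sum_\alpha(h_p*g_\alpha)(t).
\]
We claim that
\[
\|h_p*g_\alpha\|_{L^p(I_\gamma)}\lesssim(1+|\gamma-\alpha|)^{-2/q}\|g_\alpha\|_{L^{p'}(\R)}.
\]
Let $t\in I_\gamma$ and $t'\in I_\alpha$. If $|\gamma-\alpha|\leq1$, then $h_p(t-t')\lesssim|t-t'|^{-2/p}$, and the claim follows from the first part of Proposition \ref{prop:HLS}. Otherwise $h_p(t-t')\lesssim|\gamma-\alpha|^{-2/q}$, and it follows from H\"older's inequality. To finish, sum in $\alpha$ and apply the second part of Proposition \ref{prop:HLS} with $r=q$.
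\end{proof}

\subsection{The Long-Time Part}
Scaling allows a bound of size $a^{-s(p)}$ for $[S_a]_p$. The key point of the proof is that $B_a$ does strictly better.

\begin{prop}\label{prop:gain}
If $p^*<p<\infty$ and $q(p)>2$, then there is $\kappa>0$ such that
\[
[B_a]_p\lesssim a^{-s(p)+\kappa},\qquad 0<a\leq1.
\]
\end{prop}

\begin{proof}
We interpolate between $p^*$ and an exponent $r>p$.

\emph{The bound at $p^*$.} Let $T_af=e^{it\Delta}e^{a\Delta/2}f$. By Proposition \ref{prop:eps},
\[
\|T_af\|_{X_{p^*}}\lesssim_\epsilon\|e^{a\Delta/2}f\|_{H^\epsilon}\lesssim_\epsilon a^{-\epsilon/2}\|f\|_{L^2}.
\]
Since $T_aT_a^*F=S_a*F$, this gives $[S_a]_{p^*}\lesssim_\epsilon a^{-\epsilon}$. Also $s(p^*)=0$ and $A_a(t)$ vanishes for $|t|>1$, so \eqref{eq:dispA} and Lemma \ref{convLemma} give $[A_a]_{p^*}\lesssim1$. Subtracting, we obtain
\begin{equation}\label{eq:Bcrit}
[B_a]_{p^*}\lesssim_\epsilon a^{-\epsilon}.
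\end{equation}

\emph{The bound at $r$.} The function $q(\cdot)$ is continuous and strictly decreasing, and $q(2+\frac4n)=2+\frac4n$. Since $q(p)>2$, any $r$ slightly larger than $\max(p,2+\frac4n)$ satisfies $2<q(r)<r$. Fix such an $r$ and set
\[
\beta=\frac1{q(r)}-\frac1r>0.
\]
By \eqref{eq:exponents} we have $s(r)=d\sigma(r)+2\beta$. If $|t|>\sqrt a$, then
\[
|t|^{-2/q(r)}=\max(1,|t|^{-2\beta})\,h_r(t)\leq a^{-\beta}h_r(t).
\]
Hence \eqref{eq:dispB} and Lemma \ref{convLemma} give
\begin{equation}\label{eq:Br}
[B_a]_r\lesssim a^{-d\sigma(r)-\beta}=a^{-s(r)+\beta}.
\end{equation}

\emph{Interpolation.} Write $\frac1p=\frac{1-\theta}{p^*}+\frac\theta r$ with $0<\theta<1$, so that $s(p)=\theta s(r)$. Applying Proposition \ref{prop:RT} to \eqref{eq:Bcrit} and \eqref{eq:Br} yields
\[
[B_a]_p\lesssim_\epsilon a^{-s(p)+\theta\beta-(1-\theta)\epsilon}.
\]
It remains to take $\epsilon=\kappa=\theta\beta/2$.
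\end{proof}

\subsection{Proof of Theorem \ref{mainThm}}
The case $p=p^*$ is Proposition \ref{prop:eps}. Let $p>p^*$ with $q(p)>2$, and put $s=s(p)>0$. As in the usual subordination formula for Bessel potentials \cite[Chapter V]{S}, consider
\[
\mu(\rho)=\int_0^1a^{s-1}e^{-a\rho}\,da,\qquad\rho\geq0.
\]
This is comparable to $1$ for $\rho\leq1$, and equals $\rho^{-s}\int_0^\rho b^{s-1}e^{-b}\,db$ for $\rho>1$. So $\mu(\rho)$ is comparable to $(1+\rho)^{-s}$, and $\mu(-\Delta)^{1/2}$ is an isomorphism from $L^2(M)$ onto $H^s(M)$. We must therefore show that $T=e^{it\Delta}\mu(-\Delta)^{1/2}$ is bounded from $L^2$ to $X_p$, or equivalently that $TT^*$ is bounded from $X_p'$ to $X_p$.

By the definition of $\mu$,
\[
TT^*F=\int_0^1a^{s-1}\,S_a*F\,da=A*F+\int_0^1a^{s-1}\,B_a*F\,da,
\]
where $A(t)=\int_0^1a^{s-1}A_a(t)\,da$. The operator $A(t)$ vanishes for $|t|>1$. For $t\neq0$, \eqref{eq:dispA} and the substitution $a=|t|b$ give
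\[
\|A(t)\|_{L^{p'}\to L^p}\lesssim\int_0^\infty\frac{a^{s-1}\,da}{(a+|t|)^{s+2/p}}=|t|^{-2/p}\int_0^\infty\frac{b^{s-1}\,db}{(1+b)^{s+2/p}}.
\]
The last integral is finite because $s>0$ and $p<\infty$. Thus $[A]_p\lesssim1$ by Lemma \ref{convLemma}. Together with Proposition \ref{prop:gain}, this shows that
\[
\|TT^*\|_{X_p'\to X_p}\leq[A]_p+\int_0^1a^{s-1}[B_a]_p\,da\lesssim1+\int_0^1a^{\kappa-1}\,da<\infty,
\]
and the theorem is proved. \qed

\section{Additional Remarks}

\begin{remark}
The gain $\beta>0$ in \eqref{eq:Br} comes entirely from the Euclidean factor. On the square torus with no Euclidean factor, the kernel returns to its full size at nonzero times, and the long-time part is no smaller than the short-time part. This is why the arguments of \cite{B,KV} analyze the other major arcs, and why ours does not reprove their results. One Euclidean direction makes that analysis unnecessary, so the arithmetic of $\Lambda$ plays no role.
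\end{remark}

\begin{remark}
If $p>2+\frac4n$, then \eqref{eq:Br} holds with $r=p$, and the proof needs neither Section 3 nor decoupling. In the full range some nontrivial periodic information has to enter. Indeed, testing \eqref{eq:main} at $p=p^*$ on $f(x,y)=e^{-|x|^2}g(y)$ gives the torus estimate
\[
\|e^{it\Delta_{\T^d}}g\|_{L^{p^*}(\T^d\times[0,1])}\lesssim_\epsilon\|g\|_{H^\epsilon(\T^d)};
\]
compare \cite[Theorem 1.3]{Y}. In our proof this information enters only through Lemma \ref{decLemma}.
\end{remark}

\end{document}
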